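# Resonance Thresholds in the Relaxation Landscape of a 2D Quantum Magnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** A two-dimensional Ising magnet quenched from its polarized state relaxes quickly at some transverse fields and anomalously slowly at others. The slowdown was recently observed on a 256-qubit Rydberg processor and left unexplained. Here we derive the relaxation landscape of the spin-$S$ version of that model, with the same $1/r^6$ couplings, rigorously at large $S$ and with estimates uniform in the system size. The Ising energy leaves its plateau at time $\ln S/2\mu$, where $\mu$ is the rate of resonant magnon-pair creation. This rate is largest at the dynamical phase transition, vanishes at an isolated field $h_0\approx2.9J$, stays small across a crossover window, and is zero beyond a threshold $h_p\approx3.8J$. At $h_0$ and above $h_p$, the plateau of the interacting quantum system lasts for at least a power of $S$. The observed slowdown lies inside the window, although our proofs do not extend to $S=1/2$.

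---

Rydberg atom arrays now follow two-dimensional quench dynamics beyond the times at which tensor networks converge. Mendes-Santos *et al.* [1] used such an array to quench the transverse-field Ising model (TFIM) from the fully polarized state. They found rapid thermalization near the dynamical phase transition (DPT), a prethermal plateau at $h=6J$, and an unexpectedly slow decay at $h=3.5J$. They conjectured that the slow decay combines critical slowing down with the failure of the leading-order Floquet description.

Existing rigorous results do not reach this regime. Prethermalization theorems [3,4] require $h\gg J$ and bound lifetimes only from below. The classical limit of spin dynamics was established in Refs. [5,6] at fixed times, which does not determine a lifetime.

The closest work is that of Bensch *et al.* [2]. For the same quench they measured a damping maximum at the DPT and traced it semiclassically to exponentially growing spin waves. We claim no priority for that mechanism or for the linearized problem. Parametric spin-wave instabilities go back to Suhl [7], and Lamé-type resonances are familiar from cosmological preheating [8]. The linear stability of periodic spin orbits has also been studied in long-range magnets [9], coupled tops [10], chains [11–13] and driven classical lattices [14].

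Here we take two further steps. We determine exactly which fields are resonant, which reveals two sharp scales above the DPT. We then prove that these scales control the nonlinear quantum dynamics on arbitrarily large lattices, for times that diverge with $S$. Neither step assumes thermalization or a large field.

## Post-quench dynamics of the spin-$S$ 2D TFIM

On an $L\times L$ periodic square lattice, let $(X_i,Y_i,Z_i)=\hat{\mathbf S}_i/S$ and

$$
\hat H=-S\sum_{i,j}J_{ij}Z_iZ_j-2Sh\sum_iX_i ,\qquad h>0. \tag{1}
$$

For $S=1/2$ this is the TFIM of Ref. [1]. For general $S$ it describes $2S$ qubits per site with pair couplings $J_{ij}/2S$.

The couplings $J_{ij}$ are sums of $J(\mathbf r)$ over periodic images. We allow any even $J(\mathbf r)\ge0$ with $J(0)=0$, a finite second moment and positive nearest-neighbor values. This includes the Rydberg case $J/r^6$. Define

$$
g=\sum_{\mathbf r}J(\mathbf r),\qquad \gamma(\mathbf q)=g^{-1}\sum_{\mathbf r}J(\mathbf r)\cos(\mathbf q\cdot\mathbf r).
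$$

The range of $\gamma$ is $[\gamma_{\min},1]$, and $\gamma_{\min}<0$ because $\gamma$ has zero mean.

The initial state $\psi_0$ has $Z_i=1$ on every site. The opposite polarization is equivalent by symmetry. Our observable is the Ising energy measured in Ref. [1], $E_{\rm cl}(t)=\sum_jJ_{ij}\langle Z_iZ_j\rangle$.

In the classical limit the magnetization is $\cos\theta(t)$, where $\theta$ moves as a pendulum:

$$
\ddot\theta=-g^2\sin\theta\cos\theta,\qquad\theta(0)=0,\qquad\dot\theta(0)=2h .
$$

The separatrix $h_t=g/2$ is the well-known mean-field DPT [15]. Put $\kappa=h/h_t$. The period $P$ of $\sin^2\theta$ is given by $gP=2K(\kappa)$ for $\kappa<1$ and by $gP=2K(1/\kappa)/\kappa$ for $\kappa>1$, where $K$ is the complete elliptic integral.

The plateau value is the period average

$$
E_{\rm pl}=\frac gP\int_0^P\cos^2\theta\,dt .
$$

It tends to $g$ at weak field, dips to zero at $h_t$, and approaches the prethermal value $g/2$ of Ref. [1] at strong field. We define the lifetime of the plateau at tolerance $\eta$ by

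$$
\tau_\eta=\inf\Big\{t\ge0:\ \Big|\frac1P\int_t^{t+P}E_{\rm cl}(t')\,dt'-E_{\rm pl}\Big|\ge\eta g\Big\}.
$$

## Relaxation landscape

In a suitable moving frame (Methods), a spin wave of momentum $\mathbf q$ obeys the Lamé equation

$$
\ddot u+g^2\big[1-2\gamma(\mathbf q)\sin^2\theta(t)\big]u=0 . \tag{2}
$$

Let $\mu(h)\ge0$ be its largest exponential growth rate over the Brillouin zone.

**Theorem 1 (resonance thresholds).** *Let $h_0$ be the field at which $gP=\pi$. For all couplings, $1.26<h_0/h_t<1.27$. There is a field $h_p=\kappa_ph_t>h_0$, with $\kappa_p$ depending only on $\gamma_{\min}$, such that for $h\neq h_t$*

$$
\mu(h)>0\iff h<h_p\ \text{ and }\ h\ne h_0 .
$$

*Moreover, with $\alpha=(1+|\gamma_{\min}|)/2$ and $\Lambda=1+2|\gamma_{\min}|$:*

*(a) $3\alpha<\kappa_p^2<3\alpha+\alpha(\alpha+1)\big(\kappa_p-\sqrt{\kappa_p^2-1}\big)^2$.*

*(b) $\mu/\sqrt{h_p-h}$ has a finite positive limit as $h\uparrow h_p$.*

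*(c) $\mu\le g\sqrt\Lambda\,\ln\Lambda/(2\pi)$ for $h_0\le h\le h_p$.*

*(d) $\mu\le g-E_{\rm pl}<g$, and $\mu\to g$ as $h\to h_t$.*

**Theorem 2 (lifetime under the full quantum dynamics).**

*(i) Let $h<h_p$ and $h\neq h_t,h_0$. For every sufficiently small $\eta>0$,*

$$
\tau_\eta=\big(1+o(1)\big)\frac{\ln S}{2\mu(h)}
$$

*as $S,L\to\infty$ at any relative rate.*

*(ii) Let $h=h_0$ or $h>h_p$, and let $\eta>0$. There is an $S_0$, independent of $L$, such that for $S\ge S_0$*

$$
g\tau_\eta\ge \frac{S^{1/7}}{\ln S}\quad\text{for every }L,\qquad g\tau_\eta\ge\frac{S^{1/5}}{\ln S}\quad\text{for }L\ge S^{1/5}.
$$

The thresholds contain no adjustable parameter. The intervals in the table are bounds that follow from Theorem 1.

| Couplings | $\gamma_{\min}$ | $h_t/J$ | $h_0/J$ | $h_p/J$ |
|---|---|---|---|---|
| Rydberg, $J/r^6$ | $-3/4$ | $2.33$ | $2.93$–$2.96$ | $3.77$–$3.91$ |
| Nearest neighbor | $-1$ | $2$ | $2.52$–$2.54$ | $3.46$–$3.58$ |

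### Prethermal plateau above the pair threshold

The precessing magnetization modulates Eq. (2) at frequency $2\pi/P$ and can therefore decay into magnon pairs with momenta $\pm\mathbf q$. As $h$ grows, the resonant momenta move toward the zone corner, and at $h_p$ they leave the Brillouin zone.

Theorem 2(ii) shows that the remaining nonlinear processes need at least a power of $S$ to move the plateau. Long-lived prethermal behavior thus begins at $h_p<0.84\,g$ for Rydberg couplings, far below the fields at which high-frequency expansions are controlled.

### Slowdown in the crossover window

The modulation in Eq. (2) is proportional to $\gamma(\mathbf q)$. Modes on the curve $\gamma(\mathbf q)=0$ are not driven and oscillate at frequency $g$. They satisfy the pair resonance condition $2g=2\pi/P$ precisely at $h_0$. At that field pair creation is allowed energetically, but its amplitude vanishes on the entire resonant curve.

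Between $h_0$ and $h_p$ the instability returns, but it is weak: Theorem 1(c) gives $\mu<0.24\,g$ for Rydberg couplings. The rate vanishes continuously at both ends of the window, so the coefficient of $\ln S$ in the lifetime diverges there.

### Fast relaxation at the dynamical transition

Every periodic orbit below $h_0$ is unstable, including all the ferromagnetic ones. The rate approaches its supremum $g$ at the DPT, in agreement with the damping maximum of Ref. [2]. At large $S$, the plateau is therefore lost fastest next to the transition. The slowdown above it is caused by the closing of the pair resonance, and no critical slowing down is needed.

## Comparison with the Rydberg data

The representative quenches of Ref. [1] have $h/J=2.5$, $3.5$ and $6$. In units of the classical $h_t$, these correspond to $\kappa=1.07$, $1.50$ and $2.58$. With the estimate $h_t\approx2.6J$ of Ref. [1], they correspond to $\kappa=0.96$, $1.35$ and $2.31$.

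With either choice, the fast quench lies next to the DPT, the slow quench lies inside the window $(h_0,h_p)$, and the prethermal quench lies above $h_p$. This comparison extrapolates to $S=1/2$. It concerns the positions of the regimes, and we make no claim about the measured decay rates.

## Discussion and outlook

We have shown that the large-spin 2D TFIM has a sharply defined relaxation landscape. The lifetime of its plateau changes from logarithmic to at least algebraic in $S$ at one isolated field and beyond one threshold. The ratio $h_0/h_t$ is independent of the couplings, which suggests looking for its remnant in arrays of different geometry.

Several questions remain open. At $S=1/2$ we expect the thresholds to be shifted and rounded, and our proofs do not cover that case. The time $\tau_\eta$ marks the departure from the plateau, and we do not prove subsequent convergence to a Gibbs state. Edge fields and noise are not included. Finally, we do not expect the exponents in Theorem 2(ii) to be optimal.

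## Methods

We set $g=1$. The letters $C,c$ denote positive constants that may depend on $h$ and the couplings, but not on $S$, $L$ or time.

**Equations of motion and the spin-wave frame.** With $B_i=\sum_jJ_{ij}Z_j$, the Heisenberg equations are

$$
\dot X_i=\{Y_i,B_i\},\qquad \dot Y_i=\kappa Z_i-\{X_i,B_i\},\qquad \dot Z_i=-\kappa Y_i .
$$

Let $\dot\theta=\kappa\cos\phi$ and $\dot\phi=\cos\theta$, with $\theta(0)=\phi(0)=0$. Then $\sin\theta=\kappa\sin\phi$, so $\theta$ solves the pendulum equation and $\dot\theta^2=\kappa^2-\sin^2\theta$. Introduce the orthonormal frame

$$
\mathbf m=(\sin\theta\sin\phi,\ \sin\theta\cos\phi,\ \cos\theta),\qquad \mathbf e_1=\partial_\theta\mathbf m,\qquad \mathbf e_2=(\cos\phi,-\sin\phi,0).
$$

Direct substitution gives $\dot{\mathbf m}=\mathbf m\times\mathbf b$ with $\mathbf b=(\kappa,0,2\cos\theta)$, so $\mathbf m$ is the classical solution.

The operators $\delta_i=(X_i,Y_i,Z_i)-\mathbf m$ have components of norm at most $2$. They satisfy exactly

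$$
\dot\delta=A(t)\delta+N(\delta,\delta). \tag{3}
$$

Here $A$ has scalar entries and bounded absolute row sums. Each component of the bilinear map $N(a,b)$ is a combination of products with $a$ on the left and $b$ on the right. The absolute values of its coefficients sum to at most $2$.

In momentum space, $A\delta=\delta\times\mathbf b+2\gamma\,\delta^z\,\mathbf m\times\mathbf e_z$. Write $\delta=u\mathbf e_1+v\mathbf e_2+\rho\,\mathbf m$ and use

$$
\mathbf e_2\times\mathbf e_1=\mathbf m,\qquad \mathbf b\cdot\mathbf m=1+\cos^2\theta,\qquad \dot{\mathbf e}_1\cdot\mathbf e_2=\cos^2\theta,\qquad \mathbf m\times\mathbf e_z=\sin\theta\,\mathbf e_2 .
$$

The linear equation $\dot\delta=A\delta$ becomes

$$
\dot\rho=0,\qquad v=-\dot u,\qquad \ddot u+Wu=-\gamma\rho\sin2\theta,\qquad W=1-2\gamma\sin^2\theta . \tag{4}
$$

For $\rho=0$ this is Eq. (2).

**Proof of Theorem 1: location of the resonances.** Put $T=P/2$. The function $\sin^2\theta$ increases strictly on $(0,T)$ and is even about both endpoints. Let $u_1,u_2$ solve Eq. (2) with initial data $(u,\dot u)=(1,0)$ and $(0,1)$. By this symmetry [16], the one-period matrix $M$ and its trace $D$ satisfy

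$$
M=\begin{pmatrix}D/2&2u_2\dot u_2\\2u_1\dot u_1&D/2\end{pmatrix},\qquad D+2=4u_1\dot u_2,\qquad D-2=4\dot u_1u_2, \tag{5}
$$

with all functions evaluated at $T$. A mode grows exponentially if and only if $|D|>2$, and its rate is then $P^{-1}\operatorname{arccosh}|D/2|$.

Regard $\gamma$ as a real parameter. Sturm–Liouville theory gives a unique $\gamma_1$ at which the first zero of $u_1$ lies at $T$. It also gives a unique $\gamma_2$ at which $u_2>0$ on $(0,T]$ and $\dot u_2(T)=0$. We have $u_1(T)>0$ for $\gamma>\gamma_1$, and $u_2(T),\dot u_2(T)>0$ for $\gamma>\gamma_2$. All zeros in $\gamma$ of the four factors in Eq. (5) are simple. Comparison with the solutions $\cos t$ and $\sin t$ at $\gamma=0$ shows that $\gamma_1$ and $\gamma_2$ both have the sign of $P-\pi$.

Now integrate the identity $\frac{d}{dt}(\dot u_1\dot u_2+Wu_1u_2)=\dot Wu_1u_2$ at $\gamma=\gamma_1$:

$$
\dot u_1(T)\,\dot u_2(T)=-2\gamma_1\int_0^T u_1u_2\,\frac{d\sin^2\theta}{dt}\,dt .
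$$

Here $\dot u_1(T)<0$, and $u_1u_2>0$ on $(0,T)$ because $\frac d{dt}(u_2/u_1)=u_1^{-2}$. Hence

$$
\operatorname{sign}\dot u_2(T)\big|_{\gamma=\gamma_1}=\operatorname{sign}\gamma_1 . \tag{6}
$$

At $\gamma=1$ we have $u_1=\dot\theta/\kappa$. For $\kappa<1$ this gives $\gamma_1=1$. For $\kappa>1$ it gives $\gamma_1<1$ and $\dot u_1(T)=0$, and Sturm comparison then yields $\dot u_1(T)<0$ for $\gamma_1\le\gamma<1$.

The period exceeds $\pi$ for $\kappa<1$ and decreases from $\infty$ to $0$ for $\kappa>1$. Thus $\kappa_0=h_0/h_t$ is unique, and there are three cases.

*Case $\kappa<\kappa_0$.* Here $0<\gamma_1\le1$. By Eqs. (5) and (6), $D<-2$ just below $\gamma_1$. These values of $\gamma$ occur in the Brillouin zone, so $\mu>0$.

*Case $\kappa=\kappa_0$.* Here $\gamma_1=\gamma_2=0$, and the signs above give $|D|<2$ for $0<\gamma<1$. For $-1\le\gamma<0$ we have $1\le W\le3$ and $T=\pi/2$. Comparison with $W=1$ and $W=4$ shows that $u_1,\dot u_1,\dot u_2<0<u_2$ at $T$, so again $|D|<2$. Hence $\mu=0$.

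*Case $\kappa>\kappa_0$.* Equation (6) implies $\gamma_1<\gamma_2<0$. Therefore $|D|<2$ for $\gamma_2<\gamma<1$, while $D<-2$ just below $\gamma_2$. So $\mu>0$ if and only if $\gamma_{\min}<\gamma_2$. Using $\theta$ as the variable and writing $\omega=(\kappa^2-\sin^2\theta)^{1/2}$, we have

$$
-2\gamma_2=\min_{u(0)=0}\frac{\int_0^{\pi/2}(\omega\,u'^2-u^2/\omega)\,d\theta}{\int_0^{\pi/2}(u^2\sin^2\theta/\omega)\,d\theta}.
$$

The numerator increases with $\kappa$, the denominator decreases, and the minimum is nonnegative. Hence $\gamma_2$ decreases from $0$ to $-\infty$, with nonzero derivative by first-order perturbation theory. Defining $\kappa_p$ by $\gamma_2=\gamma_{\min}$ completes the classification.

**Proof of Theorem 1: the bounds.**

(a) At $\kappa=\kappa_p$ and $\gamma=\gamma_{\min}$, take $f=\omega^{-\alpha}\sin\theta$. Differentiation gives

$$
\frac{\ddot f+Wf}{f}=3\alpha-\kappa^2+\alpha(\alpha+1)\frac{\sin^2\theta\cos^2\theta}{\kappa^2-\sin^2\theta}.
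$$

Both $f$ and $u_2$ are positive on $(0,T]$, vanish at $0$ and have zero derivative at $T$. Thus $\int_0^Tu_2(\ddot f+Wf)\,dt=0$, and the right-hand side above must change sign. Its last fraction ranges from $0$ to $(\kappa-\sqrt{\kappa^2-1})^2$, which proves (a).

(b) Just below $\kappa_p$, the unstable modes fill the short interval $[\gamma_{\min},\gamma_2)$, whose length vanishes linearly in $\kappa_p-\kappa$. The zero of $D+2$ at $\gamma_2$ is simple. Hence $\cosh(\mu P)-1$ also vanishes linearly, which proves (b).

(c) In the window, the unstable modes have $\gamma<0$, so $1\le W\le\Lambda$. The quantity $I=W^{1/2}u^2+W^{-1/2}\dot u^2$ obeys $|\dot I|\le I|\dot W|/(2W)$. Integrating over one period gives $e^{2\mu P}\le\Lambda$. Since $\dot u_2(T)=0$ at $\gamma_2\ge\gamma_{\min}$, Sturm comparison gives $P\sqrt\Lambda\ge\pi$. These two inequalities prove (c).

(d) The upper bound follows from $\frac d{dt}\ln(u^2+\dot u^2)\le2\sin^2\theta$.

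For the limit, let $z=\cos\theta$. As $\kappa\to1$, we have $T\to\infty$ and $z\to\operatorname{sech}t$ pointwise. On $[0,T]$, the relation $\dot z^2=(1-z^2)(z^2+\kappa^2-1)$ implies $t\le K(\sqrt{1-z^2})$. Therefore $z\le Ce^{-t}$, uniformly in $\kappa$.

Fix $\frac12<\gamma<1$ and put $\beta=\sqrt{2\gamma-1}$, so that Eq. (2) reads $-\ddot u-2\gamma z^2u=-\beta^2u$. Write $2\gamma=\nu(\nu+1)$ with $0<\nu<1$. The limiting Pöschl–Teller well has a single bound state, at energy $-\nu^2$, and $\nu^2-\beta^2=1-\nu\neq0$. So neither the even nor the odd limiting solution decays.

Dominated convergence in the Volterra equations for $u_1,u_2$ now shows that $e^{-\beta T}u_1(T)$ and $e^{-\beta T}\dot u_2(T)$ have nonzero limits. By Eq. (5), the growth rate tends to $\beta$. Letting $\gamma\uparrow1$ proves (d).

**Values of the thresholds.** For $\kappa>1$, $\pi/P$ is the arithmetic-geometric mean of $\kappa$ and $\sqrt{\kappa^2-1}$. Two iterations show that it is below $0.999$ at $\kappa=1.26$ and above $1.011$ at $\kappa=1.27$.

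For Rydberg couplings the standard lattice sum gives $g=\pi^3\zeta(3)J/8\approx4.659J$. To find $\gamma_{\min}$, write $r^{-6}=\frac12\int_0^\infty x^2e^{-xr^2}dx$. The Gaussian lattice sum is a product of two theta functions. By Jacobi's product formula, each is positive and smallest at momentum $\pi$, so the minimum lies at $(\pi,\pi)$. The even sublattice is a square lattice of spacing $\sqrt2$ and contributes $g/8$. Hence $\gamma_{\min}=\frac18-\frac78=-\frac34$.

Theorem 1(a) then gives $2.625<\kappa_p^2<2.81$. For nearest-neighbor couplings it gives $3<\kappa_p^2<3.2$.

**The linear propagator.** Let $U(t,t')$ be the propagator of $A$ and $U_{\mathbf q}$ its $3\times3$ symbol. Write $\|U\|_1$ and $\|U\|_2$ for the $\ell^1$ and $\ell^2$ norms of its kernel on the torus. This kernel is the periodization of the kernel on $\mathbb Z^2$. Cauchy–Schwarz with weight $1+r^4/R^4$ therefore gives, for every $L$ and $R\ge1$,

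$$
\|U\|_1\le C\big(R\|U_{\mathbf q}\|_{L^2}+R^{-1}\|\nabla^2_{\mathbf q}U_{\mathbf q}\|_{L^2}\big). \tag{7}
$$

Derivatives are controlled by $\partial_\gamma U=\int U(\partial_\gamma A)U$, where $\partial_\gamma A$ is bounded and independent of $\gamma$.

*Stable fields ($h=h_0$ or $h>h_p$).* Write $D=2\cos\vartheta$. The diagonal entries of $M^n$ are $\cos n\vartheta$, and its off-diagonal entries are those of $M$ multiplied by $\sin n\vartheta/\sin\vartheta$. By Eq. (5), the latter are bounded both by $Cn$ and by $|u_2\dot u_2/u_1\dot u_1|^{\pm1/2}$.

For $h>h_p$, the only zero of these four factors on $[\gamma_{\min},1]$ is that of $\dot u_1$ at $\gamma=1$. At $h_0$, the additional simple zeros of $u_1$ and $\dot u_2$ cancel in the ratio. So $\|M^n\|\le C\min\{n+1,(1-\gamma)^{-1/2}\}$.

The forcing in Eq. (4) is odd about $0$ and $T$. Since $u_2(T)>0$, the Dirichlet problem on $[0,T]$ is solvable uniformly in $\gamma$. Odd reflection gives a bounded periodic particular solution, so the forcing does not change the bound.

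We also have $1-\gamma\ge cq^2$ and $|\nabla\gamma|\le Cq$. For times up to $t_*\ge2$, with $w=\min\{t_*,1/q\}$, it follows that

$$
|U_{\mathbf q}|\le Cw,\qquad |\nabla^2_{\mathbf q}U_{\mathbf q}|\le C(t_*^2w^3q^2+t_*w^2)\le Ct_*^2w .
$$

Equation (7) with $R=t_*$ and Parseval's identity now give

$$
\|U\|_1\le Ct_*\sqrt{\ln t_*},\qquad \|U\|_2\le \begin{cases}Ct_*&\text{for all }L,\\ C\sqrt{\ln t_*}&\text{for }L\ge t_*.\end{cases} \tag{8}
$$

*Unstable fields.* Let $\mu_{\mathbf q}$ be the growth rate of mode $\mathbf q$. Triangularizing $M$ and integrating the forcing gives $|U_{\mathbf q}|\le C(1+t-t')^2e^{\mu_{\mathbf q}(t-t')}$. Derivatives in $\mathbf q$ cost only further powers of $1+t-t'$. By Eq. (7),

$$
\|U(t,t')\|_1\le Ce^{7\mu(t-t')/6}. \tag{9}
$$

Define the fluctuation scale by a sum over lattice momenta,

$$
\varepsilon(t)^2=\frac1{SL^2}\sum_{\mathbf q:\ \mu_{\mathbf q}\ge2\mu/3}e^{2\mu_{\mathbf q}t}.
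$$

For any $\mu'<\mu$, continuity of $\mu_{\mathbf q}$ ensures that a fixed fraction of the momenta have $\mu_{\mathbf q}>\mu'$ once $L$ is large. Consequently,

$$
c_{\mu'}\frac{e^{2\mu't}}S\le\varepsilon(t)^2\le\frac{e^{2\mu t}}S,\qquad \varepsilon(t')\le e^{-2\mu(t-t')/3}\varepsilon(t)\quad(t'\le t). \tag{10}
$$

For the modes in the sum, the eigenvalues of $M$ are uniformly separated, so $|U_{\mathbf q}(t,0)|\le Ce^{\mu_{\mathbf q}t}$. All other modes obey $|U_{\mathbf q}(t,0)|\le Ce^{3\mu t/4}$. Hence

$$
\|U(t,0)\|_2\le C\sqrt S\,\varepsilon(t). \tag{11}
$$

**Operator estimates.** Let $F=S\sum_i(1-Z_i(0))$ count spin deviations from $\psi_0$, and let $Q_n$ project onto $F\le n$. Both $\sum_j\hat S_j^-\hat S_j^+$ and $\sum_j(S-\hat S_j^z)^2$ are at most $2SF$. Cauchy–Schwarz, together with taking adjoints for $\hat S^-$, gives for each component and any numbers $x_j$

$$
\Big\|\sum_jx_j\delta_j(0)\,Q_n\Big\|\le C\|x\|_2\sqrt{(n+1)/S}. \tag{12}
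$$

This bound does not depend on the volume.

For an operator $O$, let $O_d$ be the part that changes $F$ by $d$. We use a strong and a weak norm,

$$
\|O\|_{\rm s}=\sum_d2^{|d|}\|O_d\|,\qquad \|O\|_{\rm w}=\sup_{n\ge0}2^{-n}\|OQ_n\| .
$$

The strong norm is submultiplicative. Since $O'_dQ_n=Q_{n+d}O'_dQ_n$, we also have

$$
\|O\psi_0\|\le\|O\|_{\rm w},\qquad \|O'O\|_{\rm w}\le\|O'\|\,\|O\|_{\rm w},\qquad \|OO'\|_{\rm w}\le\|O\|_{\rm w}\|O'\|_{\rm s}. \tag{13}
$$

Norms of fields such as $\delta$ include a supremum over sites and components. Finally, translation invariance shows that $\Delta(t)=E_{\rm cl}(t)-\cos^2\theta(t)$ satisfies

$$
|\Delta|\le2|\langle\delta^z_i\rangle|+\|\delta\psi_0\|^2. \tag{14}
$$

**Proof of Theorem 2(ii).** Cutoffs on the excitation number are standard in bosonic mean-field theory [17]. Here we apply the cutoff to the initial data of the operator equation (3).

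Take $t_*=2S^{1/7}/\ln S$, or $t_*=2S^{1/5}/\ln S$ when $L\ge S^{1/5}$. Let $n_*=\lceil C_1t_*\rceil$, with $C_1$ fixed below. Let $a(t)$ be the operator-valued solution of Eq. (3) with $a(0)=\delta(0)Q_{n_*}$. Duhamel's formula and Eqs. (8) and (12) give, for $t\le t_*$,

$$
\|a(t)\|_{\rm s}\le\varepsilon_0+Ct_*^2\sqrt{\ln t_*}\,\sup_{t'\le t}\|a(t')\|_{\rm s}^2,\qquad \varepsilon_0=C\sqrt{n_*/S}\,\sup_{t\le t_*}\|U(t,0)\|_2 .
$$

The product $\varepsilon_0t_*^2\sqrt{\ln t_*}$ is $O(t_*^{7/2}\sqrt{\ln t_*}/\sqrt S)$ in the first case and $O(t_*^{5/2}\ln t_*/\sqrt S)$ in the second. Both tend to zero. By continuity, for large $S$ the solution exists on $[0,t_*]$ and obeys $\|a\|_{\rm s}\le2\varepsilon_0\le1$.

The difference $r=\delta-a$ satisfies

$$
\dot r=Ar+N(\delta,r)+N(r,a),\qquad \|r(0)\|_{\rm w}\le2^{-n_*}.
$$

Since $\|\delta\|\le2$, Eq. (13) and Grönwall's inequality give $\|r(t)\|_{\rm w}\le e^{C_0t}2^{-n_*}$, with $C_0$ independent of $C_1$. Choose $C_1\ln2=C_0+1$. Then

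$$
\|\delta(t)\psi_0\|\le2\varepsilon_0+e^{-t_*}\to0
$$

uniformly for $t\le t_*$ and in $L$. By Eq. (14), $\tau_\eta\ge t_*-P\ge t_*/2$ for large $S$. ∎

**Proof of Theorem 2(i).** We adapt Grenier's method of high-order approximate solutions [18] to operators. Define

$$
\delta^{(1)}=U(t,0)\delta(0),\qquad \delta^{(d)}(t)=\sum_{l=1}^{d-1}\int_0^tU(t,t')\,N\big(\delta^{(l)},\delta^{(d-l)}\big)(t')\,dt' .
$$

The operator $\delta^{(d)}$ changes $F$ by at most $d$. Induction using Eqs. (9)–(12) gives

$$
\|\delta^{(d)}(t)Q_n\|\le C_d(n+1)^{d/2}\varepsilon(t)^d .
$$

The time integrals converge because $2d/3>7/6$ for $d\ge2$.

*Remainder.* Consider times with $\varepsilon\le1$. Put $a=\sum_{d\le p}\delta^{(d)}$ and $r=\delta-a$. Then $r(0)=0$ and

$$
\dot r=Ar+N(\delta,r)+N(r,a)+f,\qquad \|f\|_{\rm w}\le C_p\varepsilon^{p+1},
$$

where $f$ collects the terms of $N(a,a)$ of degree above $p$. The third term obeys

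$$
2^{-n}\|N(r,a)Q_n\|\le C\,2^{-n}\|rQ_{n+p}\|\,\|aQ_n\|,\qquad \|aQ_n\|\le C_p\,\varepsilon\,(n+1)^{p/2}.
$$

If $\|aQ_n\|\le2^{-p}$, this term is at most $C\|r\|_{\rm w}$. Otherwise $n+1\ge c_p\varepsilon^{-2/p}$, and $\|\delta\|\le2$ bounds the term by $C_p2^{-n}(n+1)^p\le C_p'\varepsilon^{p+1}$. Thus

$$
\|\dot r\|_{\rm w}\le C_0\|r\|_{\rm w}+C_p\varepsilon^{p+1},
$$

with $C_0$ independent of $p$. Fix $p\ge1$ with $2\mu(p+1)/3>C_0$. Grönwall's inequality and Eq. (10) yield $\|r\|_{\rm w}\le C\varepsilon^{p+1}$. Since $\langle\delta^{(1)}\rangle=0$, we conclude that

$$
\|(\delta-\delta^{(1)})\psi_0\|\le C\varepsilon^2,\qquad|\Delta|\le C\varepsilon^2 . \tag{15}
$$

In particular, $\tau_\eta\ge\ln S/(2\mu)-O(1)$.

*Loss of the revivals.* At $t=nP$ we have $\mathbf m=\pm\mathbf e_z$, and $\mathbf e_1,\mathbf e_2$ span the $xy$ plane. Initially $X_j\psi_0=|j\rangle/\sqrt{2S}$, $Y_j\psi_0=i|j\rangle/\sqrt{2S}$ and $(Z_j-1)\psi_0=0$, where the one-deviation states $|j\rangle$ are orthonormal. The kernel of $U$ is real, so Parseval's identity gives

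$$
\|\delta_i^{(1)x}\psi_0\|^2+\|\delta_i^{(1)y}\psi_0\|^2=\frac1{2SL^2}\sum_{\mathbf q}\|M_{\mathbf q}^n\|_{\rm HS}^2\ge\frac{\varepsilon^2}2 ,
$$

where HS denotes the Hilbert–Schmidt norm. Moreover, $E_{\rm cl}\le\langle Z_i^2\rangle=1+1/S-\langle X_i^2+Y_i^2\rangle$. With Eq. (15) this gives

$$
\Delta(nP)\le\frac1S-\frac{\varepsilon^2}2+C\varepsilon^3 .
$$

Fix a small $\varepsilon_*>0$, and let $n$ be the first integer with $\varepsilon(nP)\ge\varepsilon_*$. For large $S$ we then have $\varepsilon(nP)\le e^{\mu P}\varepsilon_*$ and $\Delta(nP)\le-\varepsilon_*^2/4$. By Eqs. (10) and (15), there is an integer $k$, independent of $S$ and $L$, with $|\Delta((n-k)P)|\le\varepsilon_*^2/8$.

*Departure from the plateau.* Let $\bar\Delta(t)=P^{-1}\int_t^{t+P}\Delta$. Its derivative is $[\Delta(t+P)-\Delta(t)]/P$. Telescoping from $(n-k)P$ to $nP$ shows that, for some integer $l<n$,

$$
\bar\Delta'(lP)\le-\sigma,\qquad \sigma=\varepsilon_*^2/(8kP).
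$$

The Heisenberg equations give $|\bar\Delta''|\le C_2$ at all times. Hence $\bar\Delta$ changes by at least $\sigma^2/(4C_2)$ over the following time interval of length $\sigma/(2C_2)$. Somewhere in that interval, $|\bar\Delta|\ge\sigma^2/(8C_2)$.

For every $\eta\le\sigma^2/(8C_2)$, Eq. (10) therefore gives

$$
\tau_\eta\le nP+O(1)\le\frac{\ln S}{2\mu'}+O(1).
$$

Since $\mu'<\mu$ is arbitrary, this matches the lower bound. ∎
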